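\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\Pc}{\mathrm{Pc}}

\title{Contracting elements in arbitrary Cayley graphs of Coxeter groups, graph products, and periagroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciobanu and Genevois found contracting elements in the standard Cayley graphs of periagroups. We give a condition on the defining graph under which such elements exist for every finite generating set. The condition is also necessary for Coxeter groups, Dyer groups, and all periagroups whose infinite vertex-groups have unbounded quasimorphisms. We also obtain Cayley graphs of Artin groups and mapping class groups without any contracting element. Finally, we show that every Coxeter or Dyer group that is not virtually abelian has transcendental standard conjugacy growth series.
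\end{abstract}

\tableofcontents

\section{Introduction}

This article asks when a Coxeter group, a graph product, or more generally a periagroup, has a contracting element in \emph{each} of its Cayley graphs. Generating sets are finite unless stated otherwise. An element $g$ is \emph{contracting} (often called \emph{strongly contracting}) if $n\mapsto g^n$ is a quasi-isometric embedding and the balls disjoint from $\gp g$ have uniformly bounded nearest-point projections to $\gp g$.

Let $\Pi=\Pi(\Gamma,\lambda,\mathcal G)$ be a finitely generated periagroup; the definition is recalled in Section~\ref{s:hyp}. A generating set is \emph{standard} if it is a union of generating sets of the vertex-groups. Ciobanu and Genevois \cite[Theorem~1.1]{CG} proved that $\Pi$ has a contracting element for every standard generating set when
\begin{itemize}
\item[$(\ast)$] $\Pi$ is infinite, is not virtually a product of two infinite groups, and has no vertex-group of finite index.
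\end{itemize}
The last condition comes from the precise form of their theorem \cite[Section~6.4]{CG}. It is needed because every group is a periagroup on one vertex.

Contraction of a given element can depend on the generating set, as shown in \cite{ACGH} for small cancellation groups and by Rafi and Verberne \cite{RV} for a mapping class group. On the other hand, non-elementary relatively hyperbolic groups have contracting elements in all their Cayley graphs (see \cite{GY}).

Our answer uses the following notions. For an induced subgraph $\Lambda\subset\Gamma$, let $\Lambda^\perp$ be spanned by the vertices joined to all of $\Lambda$ by edges labelled $2$. We call $\Lambda$ \emph{irreducible} if it has no partition into non-empty subgraphs $\Lambda_1,\Lambda_2$ with $\Lambda_2\subset\Lambda_1^\perp$. An irreducible $\Lambda$ is \emph{affine} if its vertex-groups have order two and it defines an affine Coxeter group, the infinite dihedral group included. It is \emph{flexible} if $\gp\Lambda$ is infinite and $\Lambda$ is not affine.

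\begin{definition}\label{d:cluster}
Let $\NN$ be the set of flexible subgraphs $\Lambda$ such that $\Lambda^\perp$ contains a flexible subgraph. For $\CC\subset\NN$, put $\CC^\perp:=\bigcup_{\Lambda\in\CC}\Lambda^\perp$. Given a partition of $\NN$, draw an arrow $\CC\to\CC'$ between distinct classes if some member of $\CC'$ is contained in $\CC^\perp$. Start from the partition into singletons, and merge the classes along an oriented cycle as long as there is one. The resulting classes are the \emph{clusters}. The groups $\gp{\CC^\perp}$ are the \emph{cluster subgroups}, and a cluster is \emph{spanning} if $\CC^\perp=\Gamma$.
\end{definition}

A partition without oriented cycles is coarser than every partition met in this process. So the clusters form the finest partition without oriented cycles, and do not depend on any choice.

\begin{thm}\label{t:main}
Let $\Pi$ be a finitely generated periagroup satisfying $(\ast)$. If there is no spanning cluster, then $\Pi$ has an element that is contracting for every finite generating set. If there is a spanning cluster, and every infinite vertex-group has an unbounded quasimorphism, then some Cayley graph of $\Pi$ has no contracting element.
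\end{thm}

This follows from a statement about individual elements.

\begin{thm}\label{t:elements}
Let $\Pi$ be a finitely generated periagroup.
\begin{itemize}
\item[(i)] Let $g$ be contracting for a standard generating set. If no non-trivial power of $g$ is conjugate into a vertex-group or a cluster subgroup, then $g$ is contracting for every finite generating set.
\item[(ii)] If every infinite vertex-group has an unbounded quasimorphism, then there is a finite generating set for which no element of any cluster subgroup is contracting.
\end{itemize}
\end{thm}

The hypothesis on quasimorphisms always holds for Coxeter groups, Dyer groups, and graph products of finite or abelian groups. For these the classification is complete. For instance:

\begin{cor}
An infinite irreducible non-affine Coxeter group has a contracting element in every Cayley graph if and only if it has no spanning cluster. In particular, this holds if it does not contain $F_2\times F_2$.
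\end{cor}

\begin{ex}\label{e:path}
Replace each vertex of the four-vertex path by $k$ pairwise non-adjacent vertices, and let $W_k$ be the corresponding right-angled Coxeter group. For $k=3$, the four triples lie in a spanning cluster, so some Cayley graph of $W_3$ has no contracting element. For $k=2$, the graph contains no $K_{3,3}$, while flexible subgraphs have at least three vertices. So $\NN=\emptyset$, and every Cayley graph of $W_2$ has a contracting element.
\end{ex}

The group $W_2$ is also a graph product of four infinite dihedral groups, and as such it has a spanning cluster. So the hypothesis on quasimorphisms cannot be deleted from Theorem~\ref{t:main}. We do not obtain a necessary condition for arbitrary vertex-groups.

\paragraph{Further groups.} The method behind Theorem~\ref{t:elements}(ii) applies elsewhere. In the defining graph of an Artin group, $s$ and $t$ are adjacent when $m_{st}<\infty$.

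\begin{cor}\label{c:artin}
An Artin group of finite rank at least two has a contracting element in every Cayley graph if and only if its defining graph is disconnected.
\end{cor}

\begin{cor}\label{c:mcg}
The mapping class group of a closed orientable surface of genus at least two has a Cayley graph with no contracting element.
\end{cor}

Ding and Yang \cite{DYa} ask whether mapping class groups have contracting elements for some generating set, or even for all of them. Corollary~\ref{c:mcg} answers the second question; we do not address the first. Also, $W_2$ is commensurable to the right-angled Artin group of the four-vertex path \cite{DJ}. So having contracting elements in all Cayley graphs is not a commensurability invariant, and does not imply relative hyperbolicity.

\paragraph{Conjugacy growth.} Write $B_n$ for the ball of radius $n$ and $c_n$ for the number of conjugacy classes meeting it. For every word metric on an acylindrically hyperbolic group, Ding and Yang \cite{DYb} proved that $c_n\asymp|B_n|/n$. They deduce that the conjugacy growth series is transcendental if the growth is purely exponential, which they leave open. By \cite{Yang,GY}, Theorem~\ref{t:main} gives the following.

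\begin{cor}
Let $\Pi$ satisfy $(\ast)$, have no spanning cluster, and not be virtually cyclic. For every finite generating set there is $\omega>0$ with $|B_n|\asymp e^{\omega n}$ and $c_n\asymp e^{\omega n}/n$, and the conjugacy growth series is transcendental.
\end{cor}

For direct products, \cite[Corollary~1.7]{CG} requires one factor to grow strictly faster than the others, and its authors expect this to be unnecessary. We confirm this in Section~\ref{s:growth}.

\begin{thm}\label{t:growth}
Let $\Pi$ be a finitely generated periagroup that is not virtually abelian. Assume that $G_u$ is virtually abelian whenever $u^\perp=\Gamma\setminus\{u\}$, as is automatic for Coxeter and Dyer groups. Then the conjugacy growth series of $\Pi$ is transcendental for every standard generating set.
\end{thm}

\paragraph{On the proof of Theorem~\ref{t:elements}.} If $g$ stops being contracting in a new word metric, then some geodesic runs almost straight towards the axis of $g$ while its projection moves a long way. Reflections are isometries of every word metric, so we can fold such a geodesic until it avoids the affine directions. The Grid Lemma of Caprace and Przytycki \cite{CM} then confines the motion of the projection to a bounded number of cosets of cluster subgroups. This gives (i).

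For (ii), we start from an idea of Rafi and Verberne \cite{RV}, who use a homomorphism to $\mathbb Z$ to certify that some paths made of products of commuting elements are geodesics. Coxeter groups have no such homomorphisms. We construct instead quasimorphisms that are exactly additive on suitable subgroups.

\section{Hyperplanes and parabolic subgroups}\label{s:hyp}

\subsection{Mediangle geometry}

Let $\Gamma$ be a finite graph with edge labels $\lambda\geq2$ and non-trivial finitely generated vertex-groups $G_u$, of order two at both ends of every edge with label $>2$. The \emph{periagroup} $\Pi$ is the quotient of their free product by the relations $aba\cdots=bab\cdots$, with $\lambda(u,v)$ letters on each side, for adjacent $u,v$ and non-trivial $a\in G_u$, $b\in G_v$.

A coset $k\gp\Lambda$ is a \emph{residue} of type $\Lambda$. Its stabiliser $k\gp\Lambda k^{-1}$ is a \emph{parabolic subgroup}, called irreducible, affine or flexible when $\Lambda$ is. We fix a standard word metric $\delta$ and write $\|x\|=\delta(1,x)$.

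Let $M$ be the Cayley graph of $\Pi$ for the possibly infinite set $\bigcup G_u\setminus\{1\}$. Its cliques are the cosets of the vertex-groups, and its \emph{hyperplanes} are the parallelism classes of cliques. We use the following facts from \cite{Gen} and \cite[Sections~3 and~6]{CG}.

\begin{itemize}
\item[(H1)] A hyperplane $J$ cuts $M$ into \emph{sectors}, the fibres of the gate map to any clique of $J$. A path is geodesic if and only if it crosses no hyperplane twice. The cliques of $J$ have a common stabiliser $R_J$, which permutes the sectors freely and transitively. Two distinct hyperplanes are \emph{transverse} if they cross a common residue whose type is an edge. Otherwise they are \emph{nested}: each lies in one sector of the other.
\item[(H2)] Let $\delta_J(x,y)$ be the $\delta$-distance between the gates of $x$ and $y$ in any clique of $J$. Then $\delta=\sum_J\delta_J$.
\item[(H3)] Every residue $Y$ is gated, and the hyperplanes separating a vertex from its gate do not cross $Y$. A hyperplane $J$ crosses $Y$ if and only if $R_J\leq\mathrm{stab}(Y)$. We then say that $J$ \emph{belongs} to $\mathrm{stab}(Y)$.
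\item[(H4)] Intersections of parabolic subgroups are parabolic. If $Y$ has type $\Lambda$, each parabolic subgroup of $\mathrm{stab}(Y)$ equals $k\gp{\Lambda'}k^{-1}$ with $k\in Y$ and $\Lambda'\subset\Lambda$. The \emph{height} $|\Lambda|$ of $\mathrm{stab}(Y)$ is well defined and strictly increasing under proper inclusion.
\item[(H5)] If $G_u$ is infinite and $J$ contains $kG_u$, then the cliques of $J$ are the cosets of $G_u$ in $k\gp{u\cup u^\perp}$, and every hyperplane transverse to $J$ crosses $k\gp{u^\perp}$. We say that $J$ has \emph{infinite type}.
\end{itemize}

Let $\W(z)$ be the set of hyperplanes separating $1$ from $z$. Write $J<H$ if $J,H$ are nested and $J$ separates $1$ from $H$. In this case, every $y$ with $H\in\W(y)$ lies in the sector of $J$ containing $H$. Thus $\W(z)$ is partially ordered, and its incomparable pairs are its transverse pairs. To take lengths into account, set
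$$\A(z):=\{(J,s) : s\in\mathbb N,\ 1\leq s\leq\delta_J(1,z)\}.$$
We apply the words ``transverse'', ``cross'' and ``belong'' to $(J,s)$ through $J$. By (H2), $|\A(z)|=\|z\|$ and $|\A(x)\triangle\A(y)|\leq\delta(x,y)$.

\begin{lemma}\label{l:transverse}
Let $a,b\in\A(z)$. If some $\A(x)$ contains $a$ but not $b$, and some $\A(y)$ contains $b$ but not $a$, then $a$ and $b$ are transverse.
\end{lemma}

\begin{proof}
Write $a=(J,s)$ and $b=(H,t)$. If $J=H$, we get both $s<t$ and $t<s$. If $J<H$, then $y$ and $z$ lie in the same sector of $J$, so $a\in\A(y)$. The case $H<J$ is symmetric.
\end{proof}

\subsection{Grids}

For a set $\alpha$ of hyperplanes, let $\Pc(\alpha)$ be the smallest parabolic subgroup to which they all belong. If $\alpha$ is a chain of at least two hyperplanes, then $\Pc(\alpha)$ is irreducible and infinite. Indeed, hyperplanes from different factors of a product are transverse, and a finite residue has no nested hyperplanes.

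\begin{lemma}\label{l:coxeter}
There are integers $D,N_0\geq1$ such that the following hold.
\begin{itemize}
\item[(i)] A family of pairwise transverse hyperplanes in $\W(z)$ has at most $D$ members.
\item[(ii)] If $P=k\gp\Lambda k^{-1}$ is irreducible and infinite, then $\Lambda$ and $P^\perp:=k\gp{\Lambda^\perp}k^{-1}$ depend only on $P$. Moreover, $P\leq h\gp\Xi h^{-1}$ implies $h\gp{\Xi^\perp}h^{-1}\leq P^\perp$.
\item[(iii)] Let $\alpha,\beta\subset\W(z)$ be mutually transverse chains of more than $2N_0+1$ hyperplanes each. Let $\alpha^\circ$ be obtained from $\alpha$ by deleting $N_0$ hyperplanes at each end. Then either $\alpha\cup\beta$ belongs to an affine parabolic subgroup, or $\beta$ belongs to $\Pc(\alpha^\circ)^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
For Coxeter groups, (i) is in \cite{NR}, (ii) is in \cite{Deo} and \cite[Section~3.1]{Kra}, and (iii) is the Grid Lemma of Caprace and Przytycki \cite[Lemma~2.8]{CM}. We transfer them from the Coxeter group $W$ defined by $(\Gamma,\lambda)$.

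Words in $\Pi$ and in $W$ are reduced by the same moves \cite[Proposition~5.8]{Gen}. So replacing each syllable of a reduced word by its vertex defines a map $x\mapsto\bar x$ from $\Pi$ to $W$. Let $a\in G_u\setminus\{1\}$. If $\bar xu$ is longer than $\bar x$, then $\overline{xa}=\bar xu$. Otherwise $x$ has a reduced word ending in $G_u$, so $\overline{xa}\in\{\bar x,\bar xu\}$, and the second value occurs for some $a$. These are the axioms for $\overline{x^{-1}y}$ to be the Weyl distance of a building \cite[Chapter~5]{AB}. Hence $1$ and $z$ lie in an apartment: a subset $\Sigma$ mapped bijectively to $W$, on which $\overline{x^{-1}y}=\bar x^{-1}\bar y$.

A residue whose type is an edge is either a cycle, mapped isomorphically, or a product of two cliques, mapped factorwise onto a square. Parallelism of cliques is generated inside such residues. So the cliques of a hyperplane $J$ map onto edges of a single wall $\bar J$, and transverse hyperplanes give crossing walls.

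Suppose that $J$ contains an edge of $\Sigma$, as all members of $\W(z)$ do. Two vertices of $\Sigma$ are separated by $J$ exactly when they are closer to different ends of this edge, that is, when their images are separated by $\bar J$. Hence chains in $\W(z)$ give chains of walls. Also, for $k\in\Sigma$, such a $J$ crosses $k\gp\Lambda$ if and only if $\bar J$ crosses $\bar kW_\Lambda$. In particular, (i) follows.

For (ii), suppose $k\gp\Lambda k^{-1}=\gp{\Lambda'}$. We must show that $\Lambda=\Lambda'$ and $k\in\gp{\Lambda\cup\Lambda^\perp}$. If $\Lambda$ is a vertex, this follows from (H5). Otherwise $W_\Lambda$ is infinite, since either $W_\Lambda=\gp\Lambda$ or $\Lambda$ has two non-adjacent vertices. Taking $z=k$, we see that the same walls cross $\bar kW_\Lambda$ and $W_{\Lambda'}$, and the Coxeter case applies. The last assertion of (ii) then follows from (H4).

For (iii), apply the Grid Lemma in $W$. In the first case, all the walls cross a residue of irreducible affine type. Its rank is at least three because it has crossing walls, so its vertex-groups in $\Pi$ have order two. In the second case, there are $k\in\Sigma$ and $\Xi$ such that $\alpha^\circ$ crosses $k\gp\Xi$ and $\beta$ crosses $k\gp{\Xi^\perp}$. We conclude by (ii).
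\end{proof}

\begin{lemma}\label{l:grid}
There is a constant $N$ with the following property. Let $m\geq1$, and suppose that at most $m$ hyperplanes of $\W(z)$ belong to any one affine parabolic subgroup. Let $\alpha,\beta\subset\A(z)$ be mutually transverse sets of more than $Nm$ elements each. Then there is $\alpha'\subset\alpha$ such that:
\begin{itemize}
\item[(i)] the type of $P:=\Pc(\alpha')$ lies in $\NN$;
\item[(ii)] whenever $\alpha'\subset\A(z')$, all but at most $N$ of the elements of $\A(z')$ transverse to every element of $\alpha'$ belong to $P^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu\geq1$ bound the orders of the finite vertex-groups. By Dilworth's theorem, a subset of any $\A(z')$ with more than $D\nu t$ elements involves a hyperplane of infinite type or a chain of more than $t$ hyperplanes. Put $N:=D\nu(2N_0+2)(|\Gamma|+1)$.

If $\alpha$ has an element of infinite type, let $\alpha'$ consist of this element. Then $P$ is flexible, and (ii) holds without exceptions by (H5).

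Otherwise, take a longest chain of hyperplanes in $\alpha$, and apply the operation $\circ$ until it no longer changes the parabolic closure. This takes fewer than $|\Gamma|$ steps. We obtain a chain $\alpha'$ of more than $m+2N_0+1$ hyperplanes with $\Pc(\alpha'^\circ)=\Pc(\alpha')=P$. It belongs to no affine parabolic subgroup, so $P$ is flexible. An exception to (ii) cannot have infinite type, by (H5) and Lemma~\ref{l:coxeter}(ii). The exceptions involve no chain of more than $2N_0+1$ hyperplanes, by Lemma~\ref{l:coxeter}(iii). So there are at most $D\nu(2N_0+1)$ of them.

In both cases, more than $D\nu m$ elements of $\beta$ belong to $P^\perp$. They involve a hyperplane of infinite type or a chain of more than $m$ hyperplanes. Its parabolic closure is a flexible subgroup of $P^\perp$, which proves (i).
\end{proof}

If $\Lambda$ lies in a cluster $\CC$, then so does every flexible $\Lambda'\subset\Lambda^\perp$, since otherwise there would be an oriented cycle of length two. As $\Lambda\subset\Lambda'^\perp$, we obtain
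\begin{equation}\label{q:star}
\Lambda\cup\Lambda^\perp\subset\CC^\perp\quad\text{for every }\Lambda\in\CC.
\end{equation}

\section{Preserving contraction}

This section proves Theorem~\ref{t:elements}(i).

\subsection{Projections}

We use the standard equivalence between contraction and constriction.

\begin{lemma}[{\cite[Section~2]{ACT}}]\label{l:ACT}
Let $G$ be a group with a word metric $d$, and let $n\mapsto g^n$ be a quasi-isometric embedding. Then $g$ is contracting if and only if there are an integer $C\geq1$ and a map $\pi:G\to\mathbb Z$, with $\pi(1)=0$ and $\pi(gx)=\pi(x)+1$, such that every geodesic from $x$ to $y$ passes within $C$ of both $g^{\pi(x)}$ and $g^{\pi(y)}$ whenever $|\pi(x)-\pi(y)|\geq C$.
\end{lemma}

Applying this to adjacent vertices shows that $\pi$ is Lipschitz. Also, if $\pi(z)$ differs from both $\pi(x)$ and $\pi(y)$ by at least $C$, then
\begin{equation}\label{q:detour}
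d(x,z)+d(z,y)\geq d(x,y)+2d(z,g^{\pi(z)})-4C.
\end{equation}
Call $H\leq G$ \emph{straight} if, for some $b$, any $x,y\in H$ are joined by a sequence in $H$ with steps of length at most $b$, whose terms $z$ satisfy $d(x,z)+d(z,y)\leq d(x,y)+b$. By (H2), the subgroups $\gp\Lambda\leq\Pi$ are straight for $\delta$.

\begin{lemma}\label{l:straight}
Let $g$ be contracting and $H$ straight. There is $L_0$ such that every left coset $Y$ of $H$ with $\mathrm{diam}\,\pi(Y)>L_0$ is stabilised by a non-trivial power of $g$.
\end{lemma}

\begin{proof}
Join two points of $Y$ with distant projections by a sequence as above. Since $\pi$ is Lipschitz, \eqref{q:detour} shows that many powers of $g$ lie within $b/2+2C$ of $Y$. If there are enough of them, then $g^iu,g^ju\in Y$ for some $u$ and some $i\neq j$. Hence $g^{j-i}Y=Y$.
\end{proof}

\subsection{Folding}

Fix an arbitrary word metric $d$ on $\Pi$, and write $|x|=d(1,x)$. Choose $\kappa\geq1$ with $\delta/\kappa\leq d\leq\kappa\delta$, and put $\epsilon:=1/(40\kappa^2)$.

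Let $H$ be a hyperplane with $R_H=\{1,r\}$. As in the theory of Coxeter complexes, the \emph{folding} $f_H$ sends $z$ to $rz$ if $H\in\W(z)$, and fixes $z$ otherwise.

\begin{lemma}\label{l:fold}
There is $C_0$, independent of $H$, such that $d(f_Hz,f_Hz')\leq d(z,z')+C_0$ and $\|f_Hz\|\leq\|z\|$ for all $z,z'$. If $H_1<\dots<H_{2\mu+1}$ in $\W(z)$ are consecutive parallel walls of an affine parabolic subgroup and $H=H_{\mu+1}$, then $\|f_Hz\|\leq\|z\|-2\mu$.
\end{lemma}

\begin{proof}
For the first inequality we may assume that $H$ separates $z$ and $z'$. A $d$-geodesic between them has a vertex $u$ at $\delta$-distance at most $\kappa$ from an edge of $H$. As $r$ flips this edge, $d(u,ru)\leq C_0:=\kappa(2\kappa+1)$. So $d(z,rz')\leq d(z,u)+C_0+d(ru,rz')=d(z,z')+C_0$.

If $H\in\W(z)$, take a geodesic of $M$ from $1$ to $z$, delete its edge in $H$, and apply $r$ to the part after it. This gives a path to $rz$ of total $\delta$-length $\|z\|-1$. In the affine situation, $rH_{2\mu+2-i}=H_i$, so the path crosses each of $H_1,\dots,H_\mu$ exactly twice. These $2\mu$ edges contribute nothing to $\sum_J\delta_J(1,rz)$.
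\end{proof}

\begin{prop}\label{p:fold}
There is an integer $\mu$ such that the following holds for all large $R$. Suppose $|y|=2R$ and $d(x,y)\leq|x|-R$, and put $r_i:=R(1+\epsilon)^i$. Then there is a sequence $y=z_0,\dots,z_q=x$ such that:
\begin{itemize}
\item[(i)] $r_i/(2\kappa)\leq\|z_i\|\leq2\kappa r_i$;
\item[(ii)] $\delta(z_i,z_{i+1})\leq\frac1{10}\min(\|z_i\|,\|z_{i+1}\|)$;
\item[(iii)] at most $D\mu(i+1)$ hyperplanes of $\W(z_i)\setminus(\W(x)\cup\W(y))$ belong to any one affine parabolic subgroup.
\end{itemize}
\end{prop}

\begin{proof}
Take $\mu\geq4\kappa C_0/\epsilon^2$. Let $q$ be minimal with $r_q-R\geq d(x,y)$. Start with $z_q=x$ and, for $i<q$, with the vertex $z_i$ at distance $\lfloor r_i-R\rfloor$ from $y$ on a $d$-geodesic to $x$. For large $R$,
\begin{equation}\label{q:start}
|z_i|\leq2r_i,\qquad d(z_i,z_{i+1})\leq\epsilon r_i+1,\qquad d(x,z_i)\leq|x|-\tfrac34r_i.
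\end{equation}

A \emph{row} is a chain $H_1<\dots<H_k$ of consecutive parallel walls of an affine parabolic subgroup, none of which lies in $\W(x)\cup\W(y)$. If $H_k\in\W(z)$, then the whole row lies in $\W(z)$.

We modify the sequence in stages $i=1,\dots,q-1$. At stage $i$, as long as $\W(z_i)$ contains a row of length $(i+1)\mu+1$, fold the whole sequence along the $(i\mu+1)$-th wall of this row. Each folding lowers $\|z_i\|$ by at least $2\mu$, so stage $i$ involves at most $\kappa r_i/\mu$ foldings. They fix $x$ and $y$. They also fix $z_j$ for $j<i$, because since the end of stage $j$ the set $\W(z_j)$ has contained no row of length $i\mu+1$.

Consequently, the number of foldings that move $z_i$ or $z_{i+1}$ is at most
$$\sum_{j\leq i+1}\frac{\kappa r_j}{\mu}\leq\frac{2\kappa r_i}{\epsilon\mu}\leq\frac{\epsilon r_i}{2C_0}.$$
By Lemma~\ref{l:fold} and \eqref{q:start}, the final sequence satisfies $\|z_i\|\leq2\kappa r_i$, $d(z_i,z_{i+1})\leq2\epsilon r_i$ and $d(x,z_i)\leq|x|-r_i/2$. The last inequality gives $|z_i|\geq r_i/2$, and (i) and (ii) follow.

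The hyperplanes counted in (iii) fall into at most $D$ parallelism classes of affine walls. Since $\W(x)\cup\W(y)$ is closed downwards for $<$, those in one class form a row. Its length is at most $(i+1)\mu$.
\end{proof}

\subsection{Projecting a folded sequence}

Fix $g$ as in Theorem~\ref{t:elements}(i), contracting for $\delta$, and let $\pi,C$ be given by Lemma~\ref{l:ACT} for this metric. By Lemma~\ref{l:straight}, some integer $L_0$ bounds $\mathrm{diam}\,\pi(Y)$ for all cliques $Y$ and all cosets $Y$ of cluster subgroups. Put $L:=2C+L_0\|g\|$.

Let $c$ be the number of clusters. Fix an integer $n$ with $(1+\epsilon)^n\geq16\kappa^2$, and set
$$K:=(5c+2n+10)L,\qquad B:=L+K\|g\|,\qquad \hat\pi:=\max(-K,\min(K,\pi)).$$

\begin{lemma}\label{l:link}
If $|\A(x)\cap\A(y)|>B$, then $|\hat\pi(x)-\hat\pi(y)|<2L$.
\end{lemma}

\begin{proof}
Otherwise we may assume $\pi(x)\leq j-L$ and $\pi(y)\geq j+L$ for some $|j|\leq K$. A geodesic of $M$ from $x$ to $y$ has a vertex $v$ with $|\pi(v)-j|\leq L_0$. By (H2) and \eqref{q:detour}, $\delta(v,g^{\pi(v)})\leq2C$, so $\|v\|\leq B$. No hyperplane separates $v$ from both $x$ and $y$. Hence $\A(x)\cap\A(y)\subset\A(v)$, a contradiction.
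\end{proof}

The next proposition is where the clusters are used.

\begin{prop}\label{p:track}
There is $\eta>0$ with the following property. Let $z_0,\dots,z_q\in\Pi$ and $a_i:=\|z_i\|$. Assume, whenever the indices make sense, that:
\begin{itemize}
\item[(a)] $\delta(z_i,z_{i+1})\leq\frac1{10}\min(a_i,a_{i+1})$;
\item[(b)] $a_{i+n}\leq a_i/4$;
\item[(c)] $\eta a_i\geq1$, and at most $\eta a_i$ hyperplanes of $\W(z_i)$ belong to any one affine parabolic subgroup.
\end{itemize}
Then $|\hat\pi(z_0)-\hat\pi(z_q)|\leq(5c+2n+2)L$.
\end{prop}

\begin{proof}
We take $\eta$ small in terms of $n,c,N,B$. By (c), all the $a_i$ are then large in terms of these constants. Write $\A_i:=\A(z_i)$.

Consider sequences $Y_0,\dots,Y_r$ where $Y_0=\{z_0\}$ and, for $l\geq1$, $Y_l$ is a coset of a cluster subgroup $\gp{\CC_l^\perp}$. Let $\UU_l$ be the union of the $\A(z)$ over $z\in Y_0\cup\dots\cup Y_l$, and let $\UU_{-1}:=\emptyset$. Call the sequence a \emph{tower} if:
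\begin{itemize}
\item[(T1)] $\CC_1\to\CC_2\to\dots\to\CC_r$;
\item[(T2)] for $l\geq1$, all but at most $N$ elements of $\UU_l\setminus\UU_{l-1}$ cross $Y_l$;
\item[(T3)] $|\hat\pi(z)-\hat\pi(z_0)|\leq5lL$ for all $z\in Y_l$.
\end{itemize}
There are no oriented cycles of clusters, so $r\leq c$.

Let $z'$ be the gate of $z$ in a residue $Y$. By (H3), the elements of $\A(z)$ that cross $Y$ lie in $\A(z')$. Elements that do not cross $Y$ lie in $\A(y)$ for all $y\in Y$ or for none. So $\A(z)\cap\bigcup_{y\in Y}\A(y)\subset\A(z')$. With Lemma~\ref{l:link} and (T3), this gives
\begin{equation}\label{q:tower}
|\A_j\cap\UU_l|>(c+1)B\ \Longrightarrow\ |\hat\pi(z_j)-\hat\pi(z_0)|\leq(5l+2)L.
\end{equation}

Choose a tower and an index $i$ with $|\A_i\cap\UU_r|\geq a_i/2$, with $i$ as large as possible over all towers. Such a pair exists, since $r=i=0$ is one.

\begin{claim}\label{cl:end}
We have $i>q-n$.
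\end{claim}

Suppose not. By (b), at least $a_i/4$ elements of $\A_i\cap\UU_r$ are not in $\A_{i+n}$. So there are $i\leq j<i+n$ and $0\leq l\leq r$ such that
$$(\A_j\setminus\A_{j+1})\cap(\UU_l\setminus\UU_{l-1})$$
has at least $a_i/(4n(c+1))$ elements. Let $\alpha$ be this set, after removing, if $l\geq1$, its at most $N$ elements that do not cross $Y_l$. Let
$$\beta:=(\A_j\cap\A_{j+1})\setminus\UU_l.$$
By maximality of $i$, we have $|\A_{j+1}\cap\UU_r|<a_{j+1}/2$, so (a) gives $|\beta|\geq\frac25a_{j+1}$. By (a) again, $a_i\geq2^{-n}a_j$ and $a_{j+1}\geq a_j/2$. For small $\eta$, both $|\alpha|$ and $|\beta|$ therefore exceed $N\eta a_j+(c+1)B+N$.

Lemma~\ref{l:transverse}, applied with $z_{j+1}$ and points of $Y_l$, shows that $\alpha$ and $\beta$ are mutually transverse. Let $\alpha'$ and $P=k\gp\Lambda k^{-1}$ be given by Lemma~\ref{l:grid}, with $m=\eta a_j$. If $l\geq1$, then $P\leq\mathrm{stab}(Y_l)$, so we can take $k\in Y_l$ and $\Lambda\subset\CC_l^\perp$. Let $\CC$ be the cluster of $\Lambda$, let $Y:=k\gp{\CC^\perp}$, and let $z'$ be the gate of $z_j$ in $Y$. By \eqref{q:star}, $P$ and $P^\perp$ stabilise $Y$. So all of $\alpha'$, and all but at most $N$ elements of $\beta$, cross $Y$ and lie in $\A(z')$.

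We check that $Y_0,\dots,Y_l,Y$ is a tower. Write $\UU'$ for its last set.

For (T1), assume $l\geq1$. If $\CC=\CC_l$, then $Y=Y_l$, so $\A(z')\subset\UU_l$ meets $\beta$, which is absurd. Thus $\CC\neq\CC_l$, and $\Lambda\subset\CC_l^\perp$ gives $\CC_l\to\CC$.

For (T2), let $p$ be the gate of $1$ in $Y$, and suppose that $e\in\UU'\setminus\UU_l$ does not cross $Y$. Then $e$ lies in $\A(z')$ and $\A(p)$, but not in $\UU_l$. Each element of $\alpha'$ lies in $\A(z')$ and $\UU_l$, but not in $\A(p)$. By Lemma~\ref{l:transverse}, $e$ is transverse to all of $\alpha'$. As $e$ does not belong to $P^\perp$, Lemma~\ref{l:grid}(ii) leaves at most $N$ possibilities for it.

For (T3), apply \eqref{q:tower} using $\alpha\subset\A_j\cap\UU_l$, then Lemma~\ref{l:link} to $z_j$ and $z'$, and finally $\mathrm{diam}\,\pi(Y)\leq L$. The total is $(5l+2)L+2L+L=5(l+1)L$.

This new tower satisfies $|\A_{j+1}\cap\UU'|\geq|\A_j\cap\A_{j+1}|-N\geq a_{j+1}/2$. This contradicts the maximality of $i$, and proves Claim~\ref{cl:end}.

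\medskip
Now \eqref{q:tower} gives $|\hat\pi(z_i)-\hat\pi(z_0)|\leq(5c+2)L$. By (a) and Lemma~\ref{l:link}, each of the fewer than $n$ remaining steps changes $\hat\pi$ by less than $2L$.
\end{proof}

\begin{cor}\label{c:key}
There is $R_0$ such that, if $\pi(x)$ and $\pi(y)$ lie on opposite sides of an integer $j$, both at distance at least $K$ from it, and if $d(g^j,y)\geq R_0$, then
$$d(x,y)>d(g^j,x)-\tfrac12d(g^j,y).$$
\end{cor}

\begin{proof}
Translating by $g^{-j}$, assume $j=0$. By symmetry, assume $\hat\pi(y)=K$ and $\hat\pi(x)=-K$. Suppose that the inequality fails with $R:=|y|/2$ large, and take the sequence given by Proposition~\ref{p:fold}. By Lemma~\ref{l:link}, $\hat\pi$ changes by less than $2L$ at each step. So there is an interval of indices on which $|\hat\pi(z_i)|\leq K-2L$, and between whose ends $\hat\pi$ changes by at least $2K-8L$.

For $i$ in this interval, Lemma~\ref{l:link} shows that $\W(z_i)$ has at most $2B$ hyperplanes in $\W(x)\cup\W(y)$. Hence at most $2B+D\mu(i+1)$ of its hyperplanes belong to any one affine parabolic subgroup. As $r_i\geq R\epsilon(i+1)$, this is less than $\eta\|z_i\|$ for large $R$. Read backwards, this part of the sequence satisfies the hypotheses of Proposition~\ref{p:track}, where (b) follows from the choice of $n$. But $2K-8L>(5c+2n+2)L$.
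\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:elements}(i)]
Let $\ell$ be a Lipschitz constant of $\pi$ for $d$, and fix an integer $m\geq11\kappa^2+1$. We claim that, for large $R$, the image under $\pi$ of a $d$-geodesic avoiding the $R$-neighbourhood of $\gp g$ has diameter at most $2m(2K+\ell)$.

Otherwise, after a translation, such a geodesic contains vertices $x_0,\dots,x_{2m}$, in this order, with $\pi(x_0)=0$ and $2K\leq\pi(x_{i+1})-\pi(x_i)\leq2K+\ell$. Put $t_i:=|x_i|\geq R$, and let $t=t_l$ be the smallest of these numbers. Below, $O(1)$ is independent of $R$. Lemma~\ref{l:ACT} gives $\delta(x_i,x_{i+1})\geq\|x_i\|+\|x_{i+1}\|-O(1)$, so $d(x_i,x_{i+1})\geq t/\kappa^2$ for large $R$. Reversing the numbering if necessary, assume $l\geq m$. Then $t_1+t\geq d(x_1,x_l)\geq11t$, and so
$$d(x_0,x_1)=d(x_0,x_l)-d(x_1,x_l)\leq t_0-t_1+2t\leq t_0-\tfrac45t_1.$$
However, Corollary~\ref{c:key} gives $d(x_0,x_1)>t_0-t_1/2-O(1)$. This is a contradiction for large $R$, and the claim follows.

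Fix such an $R$. If $|\pi(x)-\pi(y)|$ is large, every $d$-geodesic from $x$ to $y$ meets the $R$-neighbourhood of $\gp g$. By the claim, its first and last vertices there are uniformly close to $g^{\pi(x)}$ and $g^{\pi(y)}$. By Lemma~\ref{l:ACT}, $g$ is contracting for $d$.
\end{proof}

\section{Destroying contraction}

\subsection{A criterion}

Let $G$ be a finitely generated group. Let $\phi:G\to\mathbb R$ be a \emph{quasimorphism}, so that $|\phi(xy)-\phi(x)-\phi(y)|\leq\Delta$ for some $\Delta$ and all $x,y$. Suppose that $\phi$ restricts on a subgroup $A$ to a homomorphism onto $\mathbb Z$. Call $a\in A$ \emph{positive} if $\phi(a)>0$. We write $T^*$ for the monoid generated by a set $T$.

\begin{definition}
For positive $a,b\in A$, write $a\succeq b$ if there is a finite set $T\subset A$ of positive elements such that, for every $k\geq0$, some $n\geq0$ satisfies $b^{-k}a^n\in T^*$.
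\end{definition}

\begin{lemma}\label{l:order}
The relation $\succeq$ is reflexive and transitive. If $a\succeq bab^{-1}$ and $b$ is positive, then $a\succeq b$. In particular, $a\succeq b$ for commuting positive elements.
\end{lemma}

\begin{proof}
Reflexivity is clear, and transitivity follows from $c^{-k}a^n=(c^{-k}b^l)(b^{-l}a^n)$. Suppose that $T$ witnesses $a\succeq bab^{-1}$. Add to $T$ a positive element of the form $a^lb^{-1}$. For each $k$ there is then $n$ with
$$a^{-k}b^{-1}a^n=(a^lb^{-1})(bab^{-1})^{-k-l}a^n\in T^*.$$
Starting from $n_0=0$, choose $n_{i+1}$ with $a^{-n_i}b^{-1}a^{n_{i+1}}\in T^*$. The product of the first $k$ of these elements is $b^{-k}a^{n_k}$.
\end{proof}

\begin{prop}\label{p:criterion}
Let $X_1,\dots,X_p$ be finite sets of positive elements, with $a\succeq b$ whenever $a,b$ lie in the same $X_i$. Let $H_i$ be generated by the centralisers in $G$ of the elements of $X_i$. If no $H_i$ is virtually cyclic, then $G$ has a finite generating set for which no element of any $H_i$ is contracting.
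\end{prop}

\begin{proof}
Let $T$ contain the $X_i$ and witness all the given relations. Fix $e\in A$ with $\phi(e)=1$. Adding $e$ to $T$ and replacing each $t$ by $te^{1-\phi(t)}$ only enlarges $T^*$, so we may assume $\phi=1$ on $T$. Take a symmetric generating set $S_0$ of $G$ and a positive integer $m\geq2\Delta+\max_{S_0}|\phi|$. Let $S$ consist of $S_0$, the products of exactly $m$ elements of $T$, and their inverses. Put
$$\sigma(x):=|x|_S-\phi(x)/m.$$

Write a shortest $S$-word for $x$ as $w_0s_1w_1\cdots s_kw_k$, where $s_i\in S_0$ and the $w_i\in A$ are words in the other generators. As $\phi$ is additive on $A$,
$$\phi(x)\leq m(|x|_S-k)+k\left(2\Delta+\max\nolimits_{S_0}|\phi|\right)\leq m|x|_S.$$
So $\sigma\geq0$. Grouping letters in blocks of length $m$ shows that $\sigma$ is bounded on $T^*$. Finally, $\sigma(xy)\leq\sigma(x)+\sigma(y)+\Delta$.

Fix $a\in X_i$, and put $\tau:=\phi(a)/m$. Then $|a^n|_S=|n|\tau+O(1)$, so $\gp a$ is straight. Consider
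$$E:=\Big\{f\in G:\ \sup_{k\geq0}\,\inf_{n\geq0}\,\sigma(a^{-k}fa^n)<\infty\Big\}.$$
It is closed under products, because $a^{-k}ff'a^{n'}=(a^{-k}fa^n)(a^{-n}f'a^{n'})$. It contains every $f$ commuting with some $b\in X_i$, because $a^{-k}fa^n=(a^{-k}b^l)f(b^{-l}a^n)$ and $a\succeq b\succeq a$. So $H_i\subset E$. In other words, given $f\in H_i$, for each $k$ there is $n$ with
\begin{equation}\label{q:short}
d_S(a^k,fa^n)\leq(n-k)\tau+O(1),
\end{equation}
where the error does not depend on $k$.

Suppose that $g\in H_i$ is contracting. The commensurator of $\gp g$ is virtually cyclic \cite[Section~2]{Yang}. So, after conjugating $g$ in $H_i$, we may assume $\gp g\cap\gp a=\{1\}$. By Lemma~\ref{l:straight}, $\pi(\gp a)$ is bounded. Fix $f=g^j$ with $j$ large. By Lemma~\ref{l:ACT}, geodesics from $a^k$ to $fa^n$ pass uniformly close to $1$. Hence $d_S(a^k,fa^n)\geq(n+k)\tau-O(1)$ for all $k,n\geq0$, contradicting \eqref{q:short} for large $k$.
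\end{proof}

\subsection{First applications}

\begin{proof}[Proof of Corollary~\ref{c:artin}]
If the graph is disconnected, the group is a free product of two infinite groups. This is a periagroup on two vertices with no cluster, so Theorem~\ref{t:main} applies.

Otherwise, take $A=G$ and let $\phi$ send every standard generator to $1$. For adjacent $s,t$, the positive element $(st)^{m_{st}}$ commutes with both, so $s\succeq t$. By connectedness, this holds for all pairs of generators. As $G$ contains $\mathbb Z^2$, Proposition~\ref{p:criterion} applies with $H_1=G$.
\end{proof}

For a right-angled Artin group on a connected graph with at least two vertices, the proof works with $m=1$. It shows that adding the elements $u^2v^{-1}$, for all adjacent $u,v$, to the standard generators destroys every contracting element.

\begin{proof}[Proof of Corollary~\ref{c:mcg}]
A non-separating Dehn twist has positive stable commutator length \cite{EK,Kor}. These twists are all conjugate, so by Bavard duality \cite{Bav} some homogeneous quasimorphism $\phi$ equals $1$ on each of them. The intersection graph of the Humphries curves is a tree of diameter at least three. Let $a,b$ be the twists about two curves at distance three in it. Then $A=\gp{a,b}$ is abelian, so $\phi$ is a homomorphism on $A$, and $a\succeq b\succeq a$. Every Humphries generator commutes with $a$ or $b$. Apply Proposition~\ref{p:criterion} to $\{a,b\}$.
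\end{proof}

\subsection{Cluster subgroups}

Throughout this subsection, every infinite vertex-group has an unbounded quasimorphism.

\begin{lemma}\label{l:admissible}
There is a conjugation-invariant family of finite subsets of $\Pi$, called \emph{admissible}, which contains $\emptyset$ and has the following properties.
\begin{itemize}
\item[(i)] If $X$ is admissible, some quasimorphism of $\Pi$ restricts on $\gp X$ to a homomorphism sending every element of $X$ to $1$.
\item[(ii)] If $X$ is admissible and $P$ is a flexible parabolic subgroup, some admissible $X'\supset X$ meets $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be spanned by the vertices with finite groups, and let $\Pi_0:=\gp{\Gamma_0}$. Killing the other vertex-groups retracts $\Pi$ onto $\Pi_0$, and likewise onto each infinite $G_u$. We first treat the flexible subgraphs of $\Gamma_0$, if there are any.

\begin{claim}\label{cl:free}
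There are a finite-index normal subgroup $\Pi'\leq\Pi_0$, a finitely generated free group $F$, and, for each flexible $\Lambda\subset\Gamma_0$, a homomorphism $\rho_\Lambda:\Pi'\to F$ such that $\rho_\Lambda(\gp\Lambda\cap\Pi')$ is non-abelian.
\end{claim}

By \cite[Theorem~1.2]{GenEmb}, a finite-index subgroup $\Pi_1\leq\Pi_0$ embeds in a graph product $Q$ of finitely many finite groups. The group $\gp\Lambda$ contains $F_2$. This follows from \cite{MV} in the Coxeter case; otherwise $\gp\Lambda$ contains some $G_u\ast G_v$ with $|G_u|\geq3$. Take a non-trivial $w$ in the second derived subgroup of a free subgroup of $\gp\Lambda\cap\Pi_1$.

As $w$ has infinite order, its essential support in $Q$ has two non-adjacent vertices. Let $v$ be one of them. Write $Q=U\ast_V(V\times Q_v)$, where $U$ is generated by the other vertex-groups and $V$ by those adjacent to $v$. Then $w$ is not conjugate into either factor. So it is conjugate to $q_1u_1\cdots q_su_s$, with $s\geq1$, $q_i\in Q_v\setminus\{1\}$ and $u_i\in U\setminus V$.

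The group $U$ is residually finite \cite{Gre} and retracts onto $V$, so it has a finite quotient $\bar U$ in which $\bar u_i\notin\bar V$ for all $i$. In the virtually free quotient $\bar U\ast_{\bar V}(\bar V\times Q_v)$ of $Q$, the element $w$ has infinite order. Virtually cyclic groups have finite second derived subgroups, so the image of $\gp\Lambda\cap\Pi_1$ is not virtually cyclic. Passing to finite-index subgroups proves Claim~\ref{cl:free}.

\medskip
Fix a transversal $\mathcal T\ni1$ of $\Pi'$ in $\Pi_0$. Let $\mathcal R$ be the finite set of homomorphisms $x\mapsto\rho_\Lambda(txt^{-1})$, over all $\Lambda$ and $t\in\mathcal T$. For each $\Lambda$, choose two elements of $\gp\Lambda\cap\Pi'$ with non-commuting images under $\rho_\Lambda$. They generate a free group on which each $\rho\in\mathcal R$ is injective or has abelian image. Choose freely independent $x_\Lambda,y_\Lambda,z_\Lambda$ in its commutator subgroup. Each $\rho\in\mathcal R$ either kills all three or keeps them freely independent.

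Let $(\Lambda_n)$ list every flexible subgraph of $\Gamma_0$ infinitely often. Take $k_1$ large and $k_{n+1}=k_n^4$, and set
$$w_n:=x_{\Lambda_n}^{k_n}\,y_{\Lambda_n}^{k_n^2}\,z_{\Lambda_n}^{k_n^3}.$$
Let $Z_n$ contain one cyclically reduced representative of each non-trivial conjugacy class among the $\rho(w_n)$, $\rho\in\mathcal R$. Lengths and axes below refer to the Cayley tree of $F$.

\begin{claim}\label{cl:sc}
The sets $Z_n$ represent disjoint sets of conjugacy classes. No member of $\bigcup Z_n$ is a proper power or is conjugate to the inverse of a member. There is $\theta$ such that distinct axes of conjugates of $\zeta,\zeta'\in\bigcup Z_n$ overlap in length at most $\theta\min(|\zeta|,|\zeta'|)$.
\end{claim}

Call a line \emph{special} if it is the axis of a conjugate of a non-trivial $\rho(x_\Lambda)$, $\rho(y_\Lambda)$ or $\rho(z_\Lambda)$. Distinct special lines have uniformly bounded overlap. So only bounded cancellation occurs between the three powers making up a non-trivial $\rho(w_n)$. In each period, the axis of $\zeta\in Z_n$ therefore meets three special lines in segments of lengths comparable to $k_n$, $k_n^2$ and $k_n^3$, in this cyclic order. Call these segments \emph{stretches}. The gaps between them are uniformly bounded, and hence so are the intersections of the axis with all other special lines.

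A root of $\zeta$ permutes the stretches and preserves their lengths, so $\zeta$ is not a proper power. The lengths determine $n$, and their cyclic order determines the direction of translation. This proves the first two assertions.

If $\zeta,\zeta'\in Z_n$, their lengths are uniformly comparable, and distinct axes overlap in length less than $|\zeta|+|\zeta'|$. If $\zeta\in Z_n$ and $\zeta'\in Z_{n'}$ with $n<n'$, an overlap longer than $2|\zeta|$ contains a shortest stretch of $\zeta$ in its interior. This would also be a stretch of $\zeta'$, but it is too short. Claim~\ref{cl:sc} follows.

\medskip
Fix an odd integer $e>8\theta$, and put $b_n:=w_n^e$. For each infinite $G_u$, fix $b_u\in G_u$ and a homogeneous quasimorphism $\psi_u$ of $G_u$ with $\psi_u(b_u)=1$. Call a finite set $X$ \emph{admissible} if it consists of:
\begin{itemize}
\item one conjugate of $b_n$ for each $n$ in some finite set $I$;
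\item for each infinite $G_u$, some conjugates of $b_u$ that have the same image under the retraction $\Pi\to G_u$.
\end{itemize}
This family is invariant under conjugation. For (ii), if the type of $P$ lies in $\Gamma_0$, add a conjugate of an unused $b_n$. Otherwise $P$ contains a conjugate of an infinite $G_u$. This conjugate retracts isomorphically onto $G_u$, so it contains a conjugate of $b_u$ with the required image.

For (i), note that $\gp X$ has cyclic image in each infinite $G_u$. So the pull-back of $\psi_u$ is additive on $\gp X$. It equals $1$ on the conjugates of $b_u$ and $0$ on the rest of $X$.

Now fix $n\in I$, and let $\zeta\in Z_n$ represent $\rho_{\Lambda_n}(w_n)$. Let $\bar F$ be the quotient of $F$ by the relators $\zeta'^e$, for $\zeta'\in\bigcup_{i\in I}Z_i\setminus\{\zeta\}$. By Claim~\ref{cl:sc}, this presentation is $C'(1/8)$, and no power of $\zeta$ contains half a relator. By small cancellation theory \cite[Chapter~V]{LS}, $\bar F$ is hyperbolic, its torsion has odd order, and $\zeta$ has infinite order in it. So no non-trivial power of $\zeta$ is conjugate to its inverse. Hence there is a homogeneous quasimorphism $\psi$ of $\bar F$ with $\psi(\zeta)>0$ \cite{EF,HO}.

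Regard $\psi$ as defined on $F$, and let $[x]\in\mathcal T$ represent the coset of $x\in\Pi_0$. The transfer
$$\phi_n(x):=\sum_{t\in\mathcal T}\psi\big(\rho_{\Lambda_n}(tx[tx]^{-1})\big)$$
is a quasimorphism of $\Pi_0$, which we pull back to $\Pi$. The image of $\gp X$ in $\Pi_0$ lies in $\Pi'$, where $[tx]=t$. Each of the resulting homomorphisms $\gp X\to\bar F$ kills all of $X$, except possibly the conjugate of $b_n$, which it sends to $1$ or to a conjugate of $\zeta^e$. The latter occurs for at least one $t$. All these homomorphisms have cyclic image. So $\phi_n$ is additive on $\gp X$, positive on the conjugate of $b_n$, and zero on the rest of $X$. A linear combination of the $\phi_n$ and the $\psi_u$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:elements}(ii)]
Let $\mathcal P$ be the set of parabolic subgroups with type in $\NN$. For $P,Q\in\mathcal P$, write $P\Rightarrow Q$ if the following holds: for every admissible $X$ and all positive $a\in P\cap\gp X$ and $b\in Q\cap\gp X$, there is an admissible $X'\supset X$ such that $a\succeq b$ in $\gp{X'}$. Positivity and relations $a\succeq b$ persist when $X$ is enlarged.

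The relation $\Rightarrow$ is invariant under conjugation. It is transitive, because Lemma~\ref{l:admissible}(ii) supplies a positive element of the middle subgroup. By Lemma~\ref{l:order}, it holds between commuting subgroups. It is then reflexive, since every member of $\mathcal P$ commutes with another. By Lemma~\ref{l:order} again,
\begin{equation}\label{q:rule}
\text{if $P\Rightarrow bPb^{-1}$ for all $b\in Q$, then $P\Rightarrow Q$.}
\end{equation}

Let $\Leftrightarrow$ be the associated equivalence relation. Through $\Lambda\mapsto\gp\Lambda$, it partitions $\NN$. Let $\mathcal D$ be a class and $\Lambda\in\mathcal D$. For each $\Lambda'\in\mathcal D$, the group $\gp{\Lambda'^\perp}$ centralises $\gp{\Lambda'}$, so it stabilises the $\Leftrightarrow$-class of $\gp\Lambda$ in $\mathcal P$. Hence so does $\gp{\mathcal D^\perp}$. By \eqref{q:rule}, $\gp\Lambda\Rightarrow\gp\Xi$ for every $\Xi\in\NN$ contained in $\mathcal D^\perp$.

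It follows that this partition of $\NN$ has no oriented cycle, so each cluster lies in one class. Choose an admissible set containing an element $a_\Lambda\in\gp\Lambda$ for every $\Lambda\in\NN$. After finitely many enlargements, $a_\Lambda\succeq a_{\Lambda'}$ whenever $\Lambda,\Lambda'$ lie in the same cluster. For a cluster $\CC$, the centralisers of the $a_\Lambda$, $\Lambda\in\CC$, generate a group containing $\gp{\CC^\perp}$. By \eqref{q:star}, it is not virtually cyclic. Proposition~\ref{p:criterion} concludes the proof.
\end{proof}

\section{Finding contracting elements}

To prove Theorem~\ref{t:main}, we need a contracting element whose powers avoid proper parabolic subgroups. We enlarge parabolic closures by taking products of powers, as Caprace and Marquis \cite{CM} do in Coxeter groups.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The second assertion follows from Theorem~\ref{t:elements}(ii). For the first, $(\ast)$ gives $\Pi=\gp{\Gamma_1}\times\gp{\Gamma_1^\perp}$, where $\Gamma_1$ is irreducible with at least two vertices and $\gp{\Gamma_1^\perp}$ is finite. By \cite{CG}, there are contracting elements for $\delta$. For such a $g$, let $P(g)\leq\gp{\Gamma_1}$ be the smallest parabolic subgroup containing a non-trivial power of $g$. Choose $g$ with $P(g)$ of maximal height.

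Suppose that $P(g)$ is not normal. Then $P(h)\neq P(g)$ for some conjugate $h$ of $g$, and $\gp g\cap\gp h=\{1\}$. We use the standard properties of products of independent contracting elements \cite[Section~2]{Yang}. For large $n$, the element $f:=g^nh^n$ is contracting, and the numbers
$$\pi_g(f^{-j}),\qquad\pi_g(f^j)-n,\qquad\pi_h(f^j),\qquad\pi_h(f^{-j})+n$$
are bounded independently of $n$ and $j\geq1$.

Let $Y$ be a residue with stabiliser $P(f)$, and let $y\in Y$. Then $f^{\pm j}y\in Y$ for arbitrarily large $j$. These points are at distance $\|y\|$ from $f^{\pm j}$, whose distance from its projection tends to infinity with $j$. By Lemma~\ref{l:ACT}, the projections of $f^{\pm j}y$ and $f^{\pm j}$ eventually differ by less than $C$. So $\pi_g(Y)$ and $\pi_h(Y)$ have diameter at least $n-O(1)$. There are finitely many types of residues, so for large $n$ Lemma~\ref{l:straight} gives $P(g),P(h)\leq P(f)$. This contradicts maximality.

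Hence $P(g)$ is normal, and equals $\gp\Lambda$ for some non-empty $\Lambda\subset\Gamma_1$. If $u\in\Lambda$ and $v\notin\Lambda$ were not joined by an edge labelled $2$, then $bab^{-1}$, for non-trivial $a\in G_u$ and $b\in G_v$, would be a reduced word outside $\gp\Lambda$. By irreducibility, $\Lambda=\Gamma_1$.

Thus, if a non-trivial power of $g$ is conjugate into $\gp\Xi$, then $\Gamma_1\subset\Xi$. This rules out vertex-groups. It also rules out cluster subgroups, since every $\CC^\perp$ contains $\Gamma_1^\perp$ and no cluster is spanning. Theorem~\ref{t:elements}(i) applies to $g$.
\end{proof}

\section{Applications to conjugacy growth}\label{s:growth}

The \emph{conjugacy growth series} of $G$ is $C_G(t):=\sum_{[x]}t^{|[x]|}$, where $|[x]|$ is the least length in the conjugacy class $[x]$. Gekhtman and Yang \cite{GY} proved that $c_n\asymp e^{\omega n}/n$, with $\omega>0$, whenever $G$ is not virtually cyclic and has a contracting element in the given Cayley graph.

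\begin{prop}\label{p:product}
Let $G=G_1\times\dots\times G_p\times V$, with $p\geq1$, be generated by a union of finite generating sets of the factors. Assume that $V$ is virtually abelian, and that each $G_i$ is not virtually cyclic and has a contracting element for its generating set. Then $C_G$ is transcendental.
\end{prop}

\begin{proof}
We have $C_G=C_V\prod_iC_{G_i}$. Let $\omega_i$ be the exponent of $G_i$. Since $C_{G_i}(t)/(1-t)=\sum_nc_nt^n$, we get
$$C_{G_i}(t)\asymp\log\frac1{1-e^{\omega_i}t}\qquad\text{as }t\uparrow e^{-\omega_i}.$$
Let $\omega:=\max\omega_i$ be attained $m\geq1$ times. The remaining factors, including $C_V$, converge to positive values at $e^{-\omega}$. Hence $C_G(t)\asymp\big(\log\frac1{1-e^\omega t}\big)^m$ as $t\uparrow e^{-\omega}$. By Puiseux's theorem, a non-zero algebraic function is asymptotic there to a constant times a rational power of $e^{-\omega}-t$. So $C_G$ is not algebraic.
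\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Decompose $\Pi$ into irreducible factors. The finite, affine and one-vertex factors form a virtually abelian group. At least one other factor is present. Each such factor is flexible with at least two vertices, so it contains $F_2$ and has a contracting element for its standard generating set \cite[Section~6.4]{CG}. Apply Proposition~\ref{p:product}.
\end{proof}

Some restriction on the one-vertex factors is necessary in Theorem~\ref{t:growth}, because there are infinite finitely generated groups with only two conjugacy classes \cite{Osin}.

\end{document}
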